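\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title{\textbf{An elementary proof of one dimensional symmetry for minimizers of a phase separation system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of K. Wang's theorem that a positive local minimizer of
\[\Delta u=uv^2,\qquad \Delta v=vu^2\quad\text{in }\R^n\]
with at most linear growth depends on one variable only, in every dimension $n\geq2$. The proof consists of a mean value estimate for the product $uv$, one energy comparison and one sliding argument. It uses neither the Almgren nor the Alt-Caffarelli-Friedman monotonicity formula, and no blow-down or compactness argument.
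\end{abstract}

\noindent{\sl Keywords:} {\small phase separation, De Giorgi type conjecture, harmonic replacement, sliding method.}

\smallskip
\noindent{\sl AMS Subject Classification (2020):} {\small 35B06, 35B08, 35J47, 35J50.}

\tableofcontents

\section{Introduction}

This paper is concerned with smooth entire solutions of the system
\begin{equation}\label{eq}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^n.
\end{equation}
Such a solution is called one dimensional if, for some vector $e\neq0$, both $u$ and $v$ are functions of $e\cdot x$ alone.

The system describes the interface between two strongly repelling Bose-Einstein condensates. Berestycki, Lin, Wei and Zhao \cite{BLWZ} constructed a one dimensional solution, which grows linearly, and raised the analogue of De Giorgi's question for \eqref{eq}. In the plane, symmetry was proved for monotone or stable solutions, under growth conditions, in \cite{BLWZ,BTWW,F2}. Some restriction is necessary, since Berestycki, Terracini, Wang and Wei \cite{BTWW} found solutions of polynomial growth that are not one dimensional. In all dimensions, Farina and Soave \cite{FS} proved a Gibbons type result, and Wang \cite[Theorem 1.1]{W1} proved the following.

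\begin{thm}\label{main}
Let $n\geq2$ and let $(u,v)$ be a solution of \eqref{eq} which is a local minimizer. Suppose that for some constant $C_0$,
\begin{equation}\label{growth}
u(x)+v(x)\leq C_0(1+|x|)\quad\text{for all }x\in\R^n.
\end{equation}
Then $(u,v)$ is one dimensional.
\end{thm}

To state the minimizing condition, write $\E(u,v)=|\nabla u|^2+|\nabla v|^2+u^2v^2$. A solution is a local minimizer if
\begin{equation}\label{min}
\int_B\E(u,v)\leq\int_B\E(\bar u,\bar v)
\end{equation}
whenever $B$ is a ball and $(\bar u,\bar v)$ is a smooth pair equal to $(u,v)$ outside $B$.

Our purpose is to give an elementary proof of Theorem \ref{main}. Much of the work in \cite{W1} goes into a global Lipschitz bound, which is established before minimality is used. It requires the Almgren monotonicity formula, a blow-down analysis based on \cite{NTTV,DWZ,TT}, and a sharp Alt-Caffarelli-Friedman formula obtained by rearrangement on the sphere. Later, Wang \cite{W2} removed the minimizing condition by an improvement of flatness argument, which takes both the Lipschitz bound and the final sliding arguments from \cite{W1}. The local Lipschitz bounds of Soave and Zilio \cite{SZ} also rest on the two monotonicity formulas. We use none of these results. We do use minimality, once, so the stronger theorem of \cite{W2} is not reproved here.

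The main change is that we compare with harmonic functions first, and obtain the Lipschitz bound as a consequence. After recalling some mean value inequalities in Section 2, we show in Section 3 that on a ball of radius $r$, the smaller of $u$ and $v$ stays below a level $K$ of order $r^{1-\alpha}$, relative to the local energy. Any $\alpha>0$ will do, and this is why no sharp formula is needed.

In Section 4 we lower $u$ and $v$ by $K$. This separates them exactly, at a small cost in energy, and minimality then shows that $u-v$ is almost harmonic. In Section 5 we sum the errors over dyadic scales. This gives at once a slope $e\neq0$ at infinity, a rate of convergence to it that is uniform in the base point, and the Lipschitz bound. In Section 6 we show that the translations which increase $u-v$ form a nonempty, open and closed subset of the half space $\{h:e\cdot h>0\}$. The theorem follows.

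Several ideas are borrowed. The plan of harmonic comparison followed by sliding is that of \cite{W1}. So are the dyadic summation in Section 5 and the observation behind Lemma \ref{order}; see \cite[Sections 6--8]{W1}. Deducing a Lipschitz bound from harmonic approximation at large scales is Campanato's method, in the spirit of Avellaneda and Lin \cite{AL}. Lemma \ref{product} is an oscillation decay argument of De Giorgi type; for such arguments in segregation problems, see \cite{CKL}. The sliding method is due to Berestycki and Nirenberg \cite{BN}, and Section 6 is a variant of the proofs of the Gibbons conjecture in \cite{BHM,F1}.

Throughout, $C$ denotes a constant that depends only on $n$ and may change at each occurrence. The symbol $\fint$ denotes an average, and $f^\pm=\max\{\pm f,0\}$.

\section{Some mean value inequalities}

Let $(u,v)$ be a solution of \eqref{eq}. We set
\[w=u-v,\qquad Q(r;x)=\Big(1+\fint_{B_r(x)}\E(u,v)\Big)^{1/2}.\]
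Since $u$ is positive and subharmonic,
\begin{equation}\label{sub}
\sup_{B_{\theta r}(x)}u\leq(1-\theta)^{-n}\fint_{B_r(x)}u\qquad\text{for }0<\theta<1.
\end{equation}
Integrating the identity $\frac12\Delta u^2=|\nabla u|^2+u^2v^2$ against a cutoff function gives
\begin{equation}\label{cacc}
\fint_{B_r(x)}\big(|\nabla u|^2+u^2v^2\big)\leq Cr^{-2}\sup_{B_{2r}(x)}u^2.
\end{equation}
Both inequalities remain true with $u$ and $v$ interchanged. We also need two classical facts.

\begin{lem}\label{mean}
Let $f\geq0$ be smooth on $\overline{B_r(x)}$, and let $k\geq0$.
\begin{enumerate}
\item[(i)] If $\Delta f\geq-k^2f$ in $B_r(x)$, then $f(x)\leq C\cosh(kr)\fint_{B_r(x)}f$.
\item[(ii)] If $\Delta f\leq k^2f$ in $B_r(x)$, then $f(x)\geq\exp(-k^2r^2)\fint_{B_r(x)}f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the mean value inequality in $\R^{n+1}$ to the subharmonic function $f(y)\cosh(kt)$. For (ii), let $\mu(s)=\fint_{\partial B_s(x)}f$. By the divergence theorem,
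\[\mu'(s)=\frac1{|\partial B_s|}\int_{B_s(x)}\Delta f\leq k^2\int_0^s\mu.\]
Hence $\mu(s)\leq f(x)+k^2r\int_0^s\mu$ for $s\leq r$, and Gronwall's inequality gives $\mu(s)\leq\exp(k^2r^2)f(x)$.
\end{proof}

\section{A bound on the product}

In this section $(u,v)$ is any solution of \eqref{eq}. Neither \eqref{growth} nor \eqref{min} is assumed.

\begin{lem}\label{product}
There is an $\alpha\in(0,1)$, depending only on $n$, such that for all $x\in\R^n$ and $r\geq1$,
\[\sqrt{uv}\leq Cr^{1-\alpha}Q(3r;x)\quad\text{in }\overline{B_r(x)}.\]
\end{lem}

\begin{proof}
Fix $y\in\overline{B_r(x)}$ and put
\[m(\rho)=\Big(\sup_{B_\rho(y)}u\cdot\sup_{B_\rho(y)}v\Big)^{1/2}.\]

{\bf Step 1.} We show that $m$ decays geometrically down to scale $1$. Let $a$ and $b$ be the suprema of $u$ and $v$ on $B_{2\rho}(y)$, and let $\langle\cdot\rangle$ denote the average over $B_\rho(y)$. By the Cauchy-Schwarz inequality and \eqref{cacc}, applied to both components,
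\[\langle uv\rangle\leq C\rho^{-1}\min\{a,b\}\leq C\rho^{-1}\sqrt{ab}.\]
The inequality $(a-u)(b-v)\geq0$ reads $bu+av\leq ab+uv$. Averaging it, we get
\[2\sqrt{ab\langle u\rangle\langle v\rangle}\leq b\langle u\rangle+a\langle v\rangle\leq ab+C\rho^{-1}\sqrt{ab}.\]
Choose $\theta\in(0,1)$ with $(1-\theta)^{-n}=3/2$. Since $\sqrt{ab}=m(2\rho)$, \eqref{sub} gives
\[m(\theta\rho)\leq\tfrac32\sqrt{\langle u\rangle\langle v\rangle}\leq\tfrac34m(2\rho)+C\rho^{-1}.\]
Thus, with $\sigma=\theta/2$, we have $m(\sigma\rho)\leq\frac34m(\rho)+C$ for all $\rho\geq1$. Define $\alpha\in(0,1)$ by $\sigma^\alpha=3/4$, and let $j$ be the least integer with $\sigma^jr<1$. After $j$ iterations we obtain
\begin{equation}\label{decay}
\sqrt{u(y)v(y)}\leq m(\sigma^jr)\leq\sigma^{\alpha j}m(r)+C\leq r^{-\alpha}m(r)+C.
\end{equation}

{\bf Step 2.} It remains to bound $m(r)$. Now let $\langle\cdot\rangle$ denote the average over $B_{3r}(x)$, and write $Q=Q(3r;x)$. Since $B_r(y)\subset B_{2r}(x)$, \eqref{sub} gives $m(r)^2\leq C\langle u\rangle\langle v\rangle$. By the Cauchy-Schwarz and Poincar\'e inequalities,
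\[\langle u\rangle\langle v\rangle=\langle uv\rangle-\big\langle(u-\langle u\rangle)(v-\langle v\rangle)\big\rangle\leq Q+Cr^2Q^2.\]
As $r\geq1$ and $Q\geq1$, it follows that $m(r)\leq CrQ$. Inserting this in \eqref{decay} proves the lemma.
\end{proof}

\section{Harmonic replacement}

In this section $(u,v)$ is a local minimizer. Note that \eqref{min} holds for every pair with $\bar u-u,\ \bar v-v\in H^1_0(B)\cap L^\infty(B)$. Indeed, we may extend these differences by zero, mollify them, and apply \eqref{min} in a larger ball. The mollifications converge in $H^1$ and boundedly almost everywhere, so the energies converge.

\begin{prop}\label{harm}
For all $x\in\R^n$ and $r\geq1$, there is a harmonic function $\varphi\in H^1(B_r(x))$ such that
\begin{align}
\fint_{B_r(x)}\E(u,v)&\leq\fint_{B_r(x)}|\nabla\varphi|^2+Cr^{-\alpha}Q(3r;x)^2,\label{h1}\\
\fint_{B_r(x)}|\nabla w-\nabla\varphi|^2&\leq Cr^{-\alpha}Q(3r;x)^2.\label{h2}
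\end{align}
\end{prop}

\begin{proof}
All balls are centered at $x$, and $Q=Q(3r;x)$. Let $K=Cr^{1-\alpha}Q$ be the bound in Lemma \ref{product}, so that $\min\{u,v\}\leq K$ in $\overline{B_r}$. Then the function
\[g=(u-K)^+-(v-K)^+\]
satisfies $g^+=(u-K)^+$ and $g^-=(v-K)^+$ in $\overline{B_r}$. Let $\varphi$ be the harmonic function in $B_r$ with $\varphi-g\in H^1_0(B_r)$. It is bounded, by the maximum principle.

{\bf Step 1.} Put $\eta(y)=2-|y-x|/r$ and define
\[(\bar u,\bar v)=\begin{cases}(\varphi^+,\varphi^-)&\text{in }B_r,\\ \big((u-K\eta)^+,(v-K\eta)^+\big)&\text{in }B_{2r}\setminus B_r.\end{cases}\]
The two definitions have the same trace on $\partial B_r$, and $(\bar u,\bar v)=(u,v)$ on $\partial B_{2r}$. So this pair is admissible in \eqref{min} with $B=B_{2r}$.

In $B_r$ we have $\E(\bar u,\bar v)=|\nabla\varphi|^2$. In the annulus we have $0\leq\bar u\leq u$ and $|\nabla\bar u|\leq|\nabla u|+K/r$, and likewise for $\bar v$. Hence, in the annulus,
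\[\E(\bar u,\bar v)\leq\E(u,v)+\frac{2K}r\big(|\nabla u|+|\nabla v|\big)+\frac{2K^2}{r^2}.\]
Since $K/r=Cr^{-\alpha}Q$ and $\fint_{B_{2r}}(|\nabla u|+|\nabla v|)\leq CQ$, the integral of the last two terms is at most $Cr^{n-\alpha}Q^2$. Now \eqref{min} gives \eqref{h1}.

{\bf Step 2.} The sets $\{u>K\}$ and $\{v>K\}$ do not meet in $B_r$. So almost everywhere in $B_r$,
\begin{align*}
|\nabla g|^2&=|\nabla u|^2\chi_{\{u>K\}}+|\nabla v|^2\chi_{\{v>K\}},\\
\nabla(w-g)&=\chi_{\{u\leq K\}}\nabla u-\chi_{\{v\leq K\}}\nabla v.
\end{align*}
Therefore $|\nabla g|^2+\frac12|\nabla(w-g)|^2\leq\E(u,v)$. Because $\varphi$ is harmonic, we also have $\int_{B_r}|\nabla g|^2=\int_{B_r}|\nabla\varphi|^2+\int_{B_r}|\nabla(g-\varphi)|^2$. Combining these two facts with \eqref{h1} yields
\[\fint_{B_r}\Big(|\nabla(g-\varphi)|^2+\tfrac12|\nabla(w-g)|^2\Big)\leq Cr^{-\alpha}Q^2,\]
and \eqref{h2} follows from the triangle inequality.
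\end{proof}

\section{The slope at infinity and the Lipschitz bound}

From now on $(u,v)$ satisfies the hypotheses of Theorem \ref{main}, and $\beta=\alpha/2$.

\begin{prop}\label{slope}
The limit $e=\lim_{r\to\infty}\fint_{B_r(0)}\nabla w$ exists. There is an $r_0\geq1$, depending only on $n$, such that for all $x\in\R^n$ and $r\geq r_0$,
\[Q(r;x)\leq2(1+|e|),\qquad\Big(\fint_{B_r(x)}|\nabla w-e|^2\Big)^{1/2}\leq C(1+|e|)r^{-\beta}.\]
\end{prop}

\begin{proof}
Fix $x$, and let $r_0\geq1$ be arbitrary for the moment; the constants below do not depend on it. Put
\[\|f\|_r=\Big(\fint_{B_r(x)}|f|^2\Big)^{1/2},\qquad\Lambda=\sup_{r\geq r_0}Q(r;x).\]
By \eqref{growth} and \eqref{cacc}, $\Lambda$ is finite, although we do not yet have a bound independent of $x$.

{\bf Step 1.} Let $r_k=2^kr_0$, and let $\varphi_k$ be given by Proposition \ref{harm} in $B_{r_k}(x)$. Then $\|\nabla w-\nabla\varphi_k\|_{r_k}\leq C\Lambda r_k^{-\beta}$. The function $|\nabla\varphi_{k+1}-\nabla\varphi_k|^2$ is subharmonic, so its averages are nondecreasing in the radius. Hence for $0\leq j\leq k$,
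\[\|\nabla\varphi_{k+1}-\nabla\varphi_k\|_{r_j}\leq\|\nabla\varphi_{k+1}-\nabla\varphi_k\|_{r_k}\leq C\Lambda r_k^{-\beta}.\]
Summing over $k\geq j$, we see that $\nabla\varphi_k$ converges in $L^2_{\rm loc}(\R^n)$ to a vector field $e$ with harmonic components, and that $\|\nabla w-e\|_{r_j}\leq C\Lambda r_j^{-\beta}$. Choosing $j$ with $r\leq r_j<2r$, we get
\begin{equation}\label{rate}
\|\nabla w-e\|_r\leq C\Lambda r^{-\beta}\quad\text{for all }r\geq r_0.
\end{equation}
In particular $\|e\|_r\leq C\Lambda$ for all $r\geq r_0$. So $e$ is bounded, by the mean value property, and is constant by Liouville's theorem. Since $B_r(0)\subset B_{2r}(x)$ for large $r$, \eqref{rate} shows that $\fint_{B_r(0)}\nabla w\to e$. Thus $e$ depends neither on $x$ nor on $r_0$.

{\bf Step 2.} Let $r\geq r_0$, and let $\varphi$ be given by Proposition \ref{harm} in $B_r(x)$. By \eqref{h1}, \eqref{h2} and \eqref{rate},
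\[Q(r;x)\leq1+\|\nabla\varphi\|_r+C\Lambda r^{-\beta}\leq1+|e|+C_1\Lambda r_0^{-\beta},\]
where $C_1$ depends only on $n$. Now fix $r_0$ so that $C_1r_0^{-\beta}\leq1/2$. Taking the supremum over $r\geq r_0$, and using that $\Lambda$ is finite, we obtain $\Lambda\leq2(1+|e|)$. Together with \eqref{rate}, this proves both estimates.
\end{proof}

\begin{coro}\label{lip}
The vector $e$ is not zero, and the functions $uv$, $|\nabla u|$ and $|\nabla v|$ are bounded in $\R^n$.
\end{coro}

\begin{proof}
Lemma \ref{product} with $r=r_0$ and Proposition \ref{slope} give
\begin{equation}\label{uv}
uv\leq C(1+|e|)^2\quad\text{in }\R^n.
\end{equation}
For $\lambda>0$, the pair $(\lambda u(\lambda x),\lambda v(\lambda x))$ is again a local minimizer with at most linear growth, and its slope at infinity is $\lambda^2e$. The constant in \eqref{uv} depends only on $n$. So if $e=0$, then $\lambda^2u(0)v(0)\leq C$ for every $\lambda>0$, which is impossible.

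Next let $f=|\nabla u|^2+|\nabla v|^2$. Differentiating \eqref{eq}, we find
\[\tfrac12\Delta f=|D^2u|^2+|D^2v|^2+v^2|\nabla u|^2+u^2|\nabla v|^2+4uv\,\nabla u\cdot\nabla v\geq-2uvf.\]
By \eqref{uv}, Lemma \ref{mean}(i) applies with $k^2=4\sup uv$. Since $\fint_{B_{r_0}(x)}f\leq4(1+|e|)^2$ for every $x$, the function $f$ is bounded.
\end{proof}

\section{The sliding argument}

For $h\in\R^n$ we write $f^h(x)=f(x+h)$. By the previous section, there is a constant $L$, depending on the solution, such that
\begin{equation}\label{L}
uv\leq L,\qquad|\nabla u|+|\nabla v|\leq L\quad\text{in }\R^n,
\end{equation}
and, for all $x,h\in\R^n$ and $\rho\geq r_0$,
\begin{equation}\label{incr}
\fint_{B_\rho(x)}(w^h-w)\geq e\cdot h-L|h|\rho^{-\beta}.
\end{equation}
To obtain \eqref{incr}, average the identity
\[w^h(y)-w(y)-e\cdot h=\int_0^1\big(\nabla w(y+th)-e\big)\cdot h\,dt\]
over $y\in B_\rho(x)$, and apply Proposition \ref{slope} in the balls $B_\rho(x+th)$.

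We first show that ordering the differences is enough to order the components.

\begin{lem}\label{order}
If $w^h\geq w$ in $\R^n$, then $u^h\geq u$ and $v^h\leq v$ in $\R^n$.
\end{lem}

\begin{proof}
The function $f=u-u^h$ is bounded by \eqref{L}, and the hypothesis says that $v-v^h\geq f$. At any point where $f>0$, we therefore have $v>v^h$ and $v>f$, so
\[\Delta f=uv^2-u^h(v^h)^2\geq fv^2\geq f^3.\]
Suppose that $f(x_0)>0$. For $\varepsilon>0$, the function $f-\varepsilon|x-x_0|^2$ attains its maximum at some point $y$, and $f(y)\geq f(x_0)$. Hence $2n\varepsilon\geq\Delta f(y)\geq f(x_0)^3$, which is false for small $\varepsilon$. Thus $u^h\geq u$. The same argument applies to $f=v^h-v$, since $u^h-u\geq v^h-v$.
\end{proof}

\begin{lem}\label{strict}
If $e\cdot h>0$ and $w^h\geq w$ in $\R^n$, then $\inf_{\R^n}(w^h-w)>0$.
\end{lem}

\begin{proof}
Put $p=u^h-u$ and $q=v-v^h$, so that $p+q=w^h-w$. By Lemma \ref{order}, $p$ and $q$ are nonnegative, and so
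\[\Delta p=u^h(v^h)^2-uv^2\leq(v^h)^2p,\qquad\Delta q=vu^2-v^h(u^h)^2\leq u^2q.\]
Let $\delta=e\cdot h/4$, choose $\rho\geq r_0$ with $L|h|\rho^{-\beta}\leq2\delta$, and set $k=L/\delta+2L\rho$. Take any $x\in\R^n$. By \eqref{incr}, at least one of $p$ and $q$ has average $\geq\delta$ on $B_\rho(x)$.

Suppose it is $q$. Then $v(y)\geq q(y)\geq\delta$ at some $y\in B_\rho(x)$. By \eqref{L}, $u(y)\leq L/\delta$, and hence $u\leq k$ in $B_\rho(x)$. Thus $\Delta q\leq k^2q$ in this ball, and Lemma \ref{mean}(ii) gives $q(x)\geq\delta\exp(-k^2\rho^2)$.

If instead it is $p$, then $u^h\geq p\geq\delta$ at some point of $B_\rho(x)$. In the same way, $v^h\leq k$ in $B_\rho(x)$ and $p(x)\geq\delta\exp(-k^2\rho^2)$.

In both cases $w^h(x)-w(x)\geq\delta\exp(-k^2\rho^2)$, and this bound does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $e\neq0$, the set $H=\{h\in\R^n:e\cdot h>0\}$ is an open half space. Consider
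\[S=\{h\in H:\ w^h\geq w\text{ in }\R^n\}.\]
By continuity, $S$ is closed in $H$. It is open by Lemma \ref{strict}, because $|w^{h'}-w^h|\leq L|h'-h|$.

To see that $S$ is not empty, fix $\rho\geq r_0$ with $L\rho^{-\beta}\leq|e|/2$, and take $h=te$ with $t>0$. The function $w^h-w$ is $2L$-Lipschitz, so \eqref{incr} gives
\[w^h-w\geq\tfrac12t|e|^2-2L\rho\quad\text{in }\R^n.\]
Hence $te\in S$ for large $t$.

As $H$ is connected, $S=H$. By continuity, $w^h\geq w$ also holds whenever $e\cdot h=0$. For such $h$, Lemma \ref{order} applied to $h$ and to $-h$ gives $u^h=u$ and $v^h=v$. Therefore $u$ and $v$ depend only on $e\cdot x$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BHM} H. Berestycki, F. Hamel and R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000), 375--396.

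\bibitem{BLWZ} H. Berestycki, T.-C. Lin, J. Wei and C. Zhao, On phase-separation models: asymptotics and qualitative properties, Arch. Ration. Mech. Anal. 208 (2013), 163--200.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang and J. Wei, On entire solutions of an elliptic system modeling phase separations, Adv. Math. 243 (2013), 102--126.

\bibitem{CKL} L. A. Caffarelli, A. L. Karakhanyan and F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, J. Fixed Point Theory Appl. 5 (2009), 319--351.

\bibitem{DWZ} E. N. Dancer, K. Wang and Z. Zhang, The limit equation for the Gross-Pitaevskii equations and S. Terracini's conjecture, J. Funct. Anal. 262 (2012), 1087--1131.

\bibitem{F1} A. Farina, Symmetry for solutions of semilinear elliptic equations in $\R^N$ and related conjectures, Ricerche Mat. 48 (1999), suppl., 129--154.

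\bibitem{F2} A. Farina, Some symmetry results for entire solutions of an elliptic system arising in phase separation, Discrete Contin. Dyn. Syst. 34 (2014), 2505--2511.

\bibitem{FS} A. Farina and N. Soave, Monotonicity and 1-dimensional symmetry for solutions of an elliptic system arising in Bose-Einstein condensation, Arch. Ration. Mech. Anal. 213 (2014), 287--326.

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini and G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, Comm. Pure Appl. Math. 63 (2010), 267--302.

\bibitem{SZ} N. Soave and A. Zilio, Uniform bounds for strongly competing systems: the optimal Lipschitz case, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

\bibitem{TT} H. Tavares and S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, Calc. Var. Partial Differential Equations 45 (2012), 273--317.

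\bibitem{W1} K. Wang, On the De Giorgi type conjecture for an elliptic system modeling phase separation, Comm. Partial Differential Equations 39 (2014), 696--739; arXiv:1207.5285.

\bibitem{W2} K. Wang, Harmonic approximation and improvement of flatness in a singular perturbation problem, Manuscripta Math. 146 (2015), 281--298; arXiv:1401.3517.

\end{thebibliography}

\end{document}
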